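\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\floor}[1]{{\lfloor #1\rfloor}}

\begin{document}

\title[The Wong--Zakai Theorem for Reflected SDE's]{A Short Proof of the
Wong--Zakai Theorem for Reflected Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,L)$ solve the reflected equation
$dX=\sigma(X)\circ dW+b(X)\,dt+dL$ in a bounded domain of Lions--Sznitman
type, and let $(X^N,L^N)$ be the solution obtained when $W$ is replaced by
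its $N$th dyadic polygon. Evans and Stroock proved that $(X^N,L^N)$ tends
to $(X,L)$ in law. We give a short proof, under the same hypotheses, which
yields almost sure convergence.

An explicit change of variables turns $X^N$ into a semimartingale which
satisfies the limiting equation up to uniformly small errors in the
coefficients. It\^o's formula for a logarithm of the distance then compares
this semimartingale with $X$. No compactness argument, estimate on the
Skorohod map, or averaging of squared Brownian increments is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Consider the scalar Stratonovich stochastic differential equation (SDE)
$dX=X\circ dW$ with $X_0=1$. Its solution is $e^{W_t}$, and replacing $W$
by a polygon $W^N$ gives $X^N_t=e^{W^N_t}$. Therefore
$$X_t=e^{W_t-W^N_t}X^N_t.$$
To correct the approximation, one only has to move it along the vector
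field by the amount of noise which it has not yet received. When there is a
drift, a reflecting boundary, or more than one vector field, such a
correction is no longer exact. The point of this paper is that, if it is
made in two stages, it is still accurate enough to prove the theorem of
Wong and Zakai~\cite{WZ} for reflected diffusions.

That theorem was studied for smooth domains by Doss and Priouret~\cite{DP}
and for convex ones by Pettersson~\cite{Pe}. The version which concerns us
is Theorem~5.4 of Evans and Stroock~\cite{ES}, where the domain need be
neither. They prove tightness, bound the variation of the boundary term,
and identify the limit through martingale and submartingale problems.
Zhang~\cite{Z} and, independently, Aida and Sasaki~\cite{AS} obtained
convergence in $L^p$. Starting from a priori bounds on increments and
boundary terms, they expand a weighted squared distance over each interval
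of the partition and estimate the resulting terms one by one.
Aida~\cite{A} and Wang~\cite{Wa} extended this method to other domains and
other approximations of the noise. S\l omi\'nski treated more general
domains, allowing discontinuous drifts in~\cite{S1}, which also contains
rates of convergence, and semimartingale noise in~\cite{S2}, where the
tools are tightness and limit theorems for stochastic integrals.

As far as we know, all these proofs need preliminary estimates for the
reflected approximations, and all recover the Stratonovich correction from
sums of products of increments of the noise. The proof below does without
both steps. In Section~\ref{sec:change}, the terms containing $\dot W^N$
cancel identically, and the correction appears as the second order term in
It\^o's formula. In Section~\ref{sec:compare}, a single inequality controls
both the error and the boundary terms. The theorem follows in a few lines
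in Section~\ref{sec:conv}. The only result about reflection which we quote
is that the equations in its statement have unique solutions.

The ingredients have a history. Removing noise with a flow is the method of
Doss~\cite{D} and Sussmann~\cite{Su}, and our map $\Phi$ is the one used
in~\cite{KPP} and~\cite{S2}. For equations without reflection, the scheme
is made adapted in~\cite{KKP} by evaluating such a map at the current
Brownian increment; this is our second stage. Our first stage is nonlinear
variation of constants, which is applied to Wong--Zakai approximations
in~\cite{DM}. The delay by one step appears in~\cite{Z}. Using a function
$\phi$ to offset the lack of convexity is due to Lions and
Sznitman~\cite{LS}. The logarithmic distance comes from Crippa and
De~Lellis~\cite{CD}; see~\cite{CJ} for its use with SDE's. What we believe
to be new is the two-stage correction~\eqref{U} of the reflected scheme,
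and the proof to which it leads.

\subsection{Background on Reflection}

Let $\cO\subset\R^d$ be a bounded domain. For $x\in\partial\cO$, write
$\nu(x)$ for the set of unit vectors $\nu$ such that, for some $C<\infty$,
\begin{equation}\label{normal}
(x'-x)\cdot\nu+C|x'-x|^2\ge0\quad\text{for all }x'\in\bar\cO.
\end{equation}

\begin{defn}\label{admissible}
The bounded domain $\cO$ is \emph{admissible} if
\begin{enumerate}
\item no $\nu(x)$ is empty, and \eqref{normal} holds with one constant
$C=C_0\ge0$ for all $x\in\partial\cO$ and $\nu\in\nu(x)$;
\item there are $\phi\in C^2(\R^d;\R)$ and $\alpha>0$ with
$\nabla\phi(x)\cdot\nu\ge\alpha$ for all $x\in\partial\cO$ and
$\nu\in\nu(x)$.
\end{enumerate}
\end{defn}

The definition in~\cite{ES} has a third part which, as is noted there,
follows from the second for bounded domains. From now on $\cO$ is bounded
and admissible.

Let $Y$ be a continuous path in $\bar\cO$, and let $K$ be a continuous path
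in $\R^d$ with $K_0=0$ whose variation $|K|_t$ on each $[0,t]$ is finite.
We say that $K$ \emph{reflects} $Y$ if $Y_t\in\partial\cO$ and
$dK_t/d|K|_t\in\nu(Y_t)$ for $d|K|$-almost every $t$. In that case, for
every continuous path $Y'$ in $\bar\cO$,
\begin{equation}\label{refl}
(Y-Y')\cdot dK\le C_0|Y-Y'|^2\,d|K|
\quad\text{and}\quad
\nabla\phi(Y)\cdot dK\ge\alpha\,d|K|.
\end{equation}

We will take for granted the following theorem of Lions and
Sznitman~\cite{LS} and Saisho~\cite{Sa}. Let $W$ be an $r$-dimensional
Brownian motion with augmented filtration $\{\F_t\}$, and let
$x_0\in\bar\cO$. \emph{If $a:\bar\cO\to\R^{d\times r}$ and
$\beta:\bar\cO\to\R^d$ are Lipschitz, then there is an almost surely unique
adapted pair $(X,L)$ such that $X_0=x_0$, $L$ reflects $X$, and
$dX=a(X)\,dW+\beta(X)\,dt+dL$.}

Our hypotheses on the coefficients are those of~\cite{ES}:
$b:\bar\cO\to\R^d$ is Lipschitz, and $\sigma:\bar\cO\to\R^{d\times r}$ is
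$C^2$, that is, the restriction of a $C^2$ function on a neighborhood of
$\bar\cO$. Extend both to compactly supported functions on $\R^d$ with the
same regularity. Let $V_1,\dots,V_r$ be the columns of $\sigma$, let
$D_{V_i}$ denote differentiation along $V_i$, and set
$c=\frac12\sum_iD_{V_i}V_i$, which is Lipschitz. The solution of the
reflected Stratonovich equation is the adapted pair $(X,L)$ determined by
\begin{equation}\label{SDE}
dX=\sigma(X)\,dW+(b+c)(X)\,dt+dL,\qquad X_0=x_0,\quad L\text{ reflects }X.
\end{equation}

Put $h=2^{-N}$, and let $W^N$ be the path which agrees with $W$ at the
multiples of $h$ and is linear in between. The approximations are
determined by
\begin{equation}\label{ODE}
\begin{gathered}
dX^N=\sigma(X^N)\,dW^N+b(X^N)\,dt+dL^N,\\
X^N_0=x_0,\quad L^N\text{ reflects }X^N.
\end{gathered}
\end{equation}
On an interval where $W^N$ has slope $v$, this is the case $a=0$,
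$\beta=\sigma v+b$ of the theorem just quoted. The solution there depends
continuously on $v$ and on the starting point. Indeed, set
$\gamma=2C_0/\alpha$. If $y,y'$ are solutions with slopes $v,v'$ in a
bounded set, then \eqref{refl} shows that
$f=e^{-\gamma(\phi(y)+\phi(y'))}|y-y'|^2$ satisfies
$df\le C(f+|v-v'|^2)\,dt$, and Gronwall's inequality applies. In
particular, $(X^N_t,L^N_t)$ is $\F_{mh}$-measurable whenever $m$ is an
integer and $t\le mh$.

\section{A Change of Variables}\label{sec:change}

Fix $T>0$. Below, $C$ denotes a non-random constant which may change from
line to line and depends only on $\cO$, $\sigma$, $b$, and $T$, while $C_p$
may also depend on $p$. We write $O(\eta)$ for a scalar, vector, or matrix
of norm at most $C\eta$. When it is an integrand, it is understood to be
progressively measurable.

\subsection{Properties of the Flow}

For $x\in\R^d$ and $w\in\R^r$, let $\Phi(x,w)$ be the value at time $1$ of
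the solution to $\dot z=\sigma(z)w$ with $z_0=x$. There is no reflection in
this equation. Since $\sigma$ is $C^2$, so is $\Phi$, and the solution at
time $s$ is $\Phi(x,sw)$.

\begin{lem}\label{flow}
For all $x\in\R^d$, $v\in\R^r$, and $s\in\R$,
\begin{equation}\label{cancel}
\partial_x\Phi(x,sv)\,\sigma(x)v=\partial_w\Phi(x,sv)\,v.
\end{equation}
Moreover, at every $(x,w)$ with $|w|\le1$,
\begin{equation}\label{jets}
\begin{aligned}
\Phi&=x+O(|w|),&\qquad \partial_x\Phi&=I+O(|w|),\\
\partial_w\Phi&=\sigma(x)+O(|w|),&\qquad
\tfrac12\Delta_w\Phi&=c(x)+O(|w|).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
To get \eqref{cancel}, differentiate
$\Phi\bigl(\Phi(x,uv),sv\bigr)=\Phi\bigl(x,(s+u)v\bigr)$ at $u=0$. Next,
$$\Phi(x,w)=x+\sum_{i=1}^rw_iF_i(x,w),\quad\text{where }
F_i(x,w)=\int_0^1V_i\bigl(\Phi(x,sw)\bigr)\,ds.$$
Each $F_i$ is $C^2$ and vanishes for $x$ outside the support of $\sigma$,
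so it is bounded for $|w|\le1$, together with its first and second
derivatives. As $F_i(x,0)=V_i(x)$, the first three relations follow. The
fourth holds because
$\frac12\Delta_w\Phi=\sum_i\partial_{w_i}F_i(x,0)+O(|w|)$ and
$\partial_{w_i}F_i(x,0)=\int_0^1sD_{V_i}V_i(x)\,ds=\frac12D_{V_i}V_i(x)$.
\end{proof}

\subsection{Correcting the Approximation}

Let $\floor{t}$ be the largest multiple of $h$ not exceeding $t$. We
suppress $N$ in the notation, and delay the approximation by one step:
$$Y_t=X^N_{(t-h)^+},\qquad K_t=L^N_{(t-h)^+}.$$
Then $K$ reflects $Y$, and both are adapted because $(t-h)^+\le\floor t$.
The noise which $Y$ has not received by time $t$ is the sum of
$$A_t=W_{\floor t}-W^N_{(t-h)^+}\quad\text{and}\quad B_t=W_t-W_{\floor t}.$$
Thus $A_t$ is what remains of the previous increment of $W$, and $B_t$ is
the current one. We supply them in that order, and define
\begin{equation}\label{U}
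Z_t=\Phi(Y_t,A_t),\qquad U_t=\Phi(Z_t,B_t)+(t\wedge h)\,b(x_0).
\end{equation}
The last term restores the drift which $Y$ misses during $[0,h]$. Finally,
given $\epsilon\in[h,1]$, introduce the stopping time
$$\tau=T\wedge\inf\{t\ge0:\,|B_t|>\epsilon\}.$$

\begin{lem}\label{corrected}
$U$ is a continuous semimartingale with $U_0=x_0$. Up to time $\tau$, one
has $U=Y+O(\epsilon)$ and
\begin{equation}\label{dU}
dU=\bigl(\sigma(Y)+O(\epsilon)\bigr)dW+\bigl((b+c)(Y)+O(\epsilon)\bigr)dt
+\bigl(I+O(\epsilon)\bigr)dK.
\end{equation}
\end{lem}

\begin{proof}
Clearly $U$ is adapted and $U_0=x_0$. Let $m\ge1$ and
$v=(W_{mh}-W_{(m-1)h})/h$. At time $mh$ the pair $(A,B)$ jumps from
$(0,hv)$ to $(hv,0)$. Since $\Phi(\,\cdot\,,0)$ is the identity, $U$ does
not jump.

On $[mh,(m+1)h)$ we have
$$A_t=\bigl((m+1)h-t\bigr)v\quad\text{and}\quad
dY=\sigma(Y)v\,dt+b(Y)\,dt+dK.$$
Apply the chain rule to $Z=\Phi(Y,A)$. Because $A_t$ is a multiple of $v$,
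\eqref{cancel} says that the terms $\partial_x\Phi(Y,A)\sigma(Y)v\,dt$ and
$-\partial_w\Phi(Y,A)v\,dt$ cancel, which leaves
$$dZ=\partial_x\Phi(Y,A)\bigl(b(Y)\,dt+dK\bigr).$$
On the same interval $Z$ is continuous, adapted, and of bounded variation,
and $dB=dW$. Hence, by It\^o's formula,
$$dU=\partial_w\Phi(Z,B)\,dW+\tfrac12\Delta_w\Phi(Z,B)\,dt
+\partial_x\Phi(Z,B)\,dZ.$$
On $[0,h)$, where $A=0$, $K=0$, and $Z=Y=x_0$, this formula holds with
$b(Y)\,dt$ in place of its last term.

For $t<\tau$ we have $|B_t|\le\epsilon$. We also have $|A_t|\le\epsilon$,
since $|A_t|\le|B_{\floor t-}|$ when $t\ge h$. By \eqref{jets} and
$h\le\epsilon$, both $Z$ and $U$ are therefore $Y+O(\epsilon)$. Substituting
\eqref{jets} in the last two displays, and recalling that $\sigma$ and $c$
are Lipschitz, we obtain \eqref{dU}.
\end{proof}

\section{Comparison with the Reflected Diffusion}\label{sec:compare}

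Equation \eqref{dU} differs from \eqref{SDE} only by errors of size
$\epsilon$. We now show that such errors change the solution by an amount
of order at most $\sqrt\epsilon$. The argument uses nothing about $U$
except Lemma~\ref{corrected}.

\begin{lem}\label{compare}
There is an $\epsilon_0\in(0,1]$, independent of $N$, such that, for
$h\le\epsilon\le\epsilon_0$ and $p\ge2$,
$$\bE\Bigl[\sup_{t\le\tau}\bigl(|Y_t-X_t|+|K_t-L_t|\bigr)^p\Bigr]
\le C_p\,\epsilon^{p/2}.$$
\end{lem}

\begin{proof}
We work up to time $\tau$, so that $X$, $Y$, and $U$ stay in a fixed ball.
Set $\ell_t=|K|_t+|L|_t$. By It\^o's formula,
$$d\bigl(\phi(U)+\phi(X)\bigr)=O(1)\,dW+O(1)\,dt
+\bigl(\nabla\phi(Y)+O(\epsilon)\bigr)\cdot dK+\nabla\phi(X)\cdot dL.$$
By \eqref{refl}, the last two terms add up to at least
$(\alpha-C\epsilon)\,d\ell$. Choose $\epsilon_0$ so that
$C\epsilon_0\le\alpha/2$. Since $\phi$ is bounded on the ball, integration
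gives
\begin{equation}\label{ell}
\ell_t\le C+\int_0^tO(1)\,dW.
\end{equation}

Now set $\xi=U-X$ and $\rho=(\epsilon+|\xi|^2)^{1/2}$. Then
$\epsilon\le\rho$ and $\xi=Y-X+O(\epsilon)$, and so $|Y-X|\le C\rho$.
Subtracting \eqref{SDE} from \eqref{dU}, we find that
\begin{equation}\label{dxi}
d\xi=O(\rho)\,dW+O(\rho)\,dt+dK-dL+O(\epsilon)\,dK.
\end{equation}
Because $\xi$ is bounded, \eqref{refl} gives
\begin{align*}
\xi\cdot\bigl(dK-dL+O(\epsilon)\,dK\bigr)
&\le(Y-X)\cdot dK+(X-Y)\cdot dL+C\epsilon\,d\ell\\
&\le\bigl(C_0|Y-X|^2+C\epsilon\bigr)d\ell\le C\rho^2\,d\ell.
\end{align*}
At the point $\xi$, the function $z\mapsto\log(1+|z|^2/\epsilon)$ has value
$\log(\rho^2/\epsilon)$, gradient $2\xi/\rho^2=O(\rho^{-1})$, and Hessian
$O(\rho^{-2})$. All powers of $\rho$ therefore cancel in It\^o's formula,
and, as $\xi_0=0$,
$$\log(\rho_t^2/\epsilon)\le\int_0^tO(1)\,dW+Ct+C\ell_t.$$
Combined with \eqref{ell}, this yields
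\begin{equation}\label{key}
\log(\rho_t^2/\epsilon)+\ell_t\le C+M_t\quad\text{for }t\le\tau,
\quad\text{where }M_t=\int_0^{t\wedge\tau}O(1)\,dW.
\end{equation}

Since $\langle M\rangle_T\le C$, we have $\bE[e^{pM_T}]\le e^{Cp^2}$, and so
$\bE[\sup_te^{pM_t}]\le C_p$ by Doob's inequality. Both terms on the left
of \eqref{key} are non-negative. Hence
$$\bE\Bigl[\sup_{t\le\tau}\rho_t^p\Bigr]\le C_p\,\epsilon^{p/2}
\quad\text{and}\quad\bE[\ell_\tau^p]\le C_p.$$
The first bound is the required estimate for $Y-X$. As for $K-L$,
\eqref{dxi} shows that
$$|K_t-L_t|\le\rho_t+\Bigl|\int_0^tO(\rho)\,dW\Bigr|
+C\int_0^t\rho_s\,ds+C\epsilon\,\ell_t,$$
and the two bounds, together with Burkholder's inequality, finish the proof.
\end{proof}

\section{Convergence}\label{sec:conv}

It remains to remove the stopping time and the delay.

\begin{thm}\label{main}
Let $\cO$ be bounded and admissible, let $\sigma$ be $C^2$ and $b$
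Lipschitz on $\bar\cO$, and let $x_0\in\bar\cO$. Define $(X,L)$ by
\eqref{SDE} and $(X^N,L^N)$ by \eqref{ODE}. Then, almost surely,
$$(X^N,L^N,W^N)\longrightarrow(X,L,W)
\quad\text{uniformly on compact time intervals.}$$
In particular, the law of $(X^N,L^N,W^N)$ on
$C\bigl([0,\infty);\bar\cO\times\R^d\times\R^r\bigr)$ converges weakly to
the law of $(X,L,W)$.
\end{thm}

\begin{proof}
Fix $T>1$, take $\epsilon=2^{-N/3}$, and write $\tau_N$ for the
corresponding stopping time. For large $N$, Lemma~\ref{compare} says that
the second moment of
$$\sup_{t\le\tau_N}\bigl(|X^N_{(t-h)^+}-X_t|+|L^N_{(t-h)^+}-L_t|\bigr)$$
is at most $C2^{-N/3}$. This is summable, and so the supremum tends to $0$
almost surely. Almost every Brownian path is H\"older continuous of order
$\frac25>\frac13$ on $[0,T]$, and for such a path $\tau_N=T$ for all large
$N$. Thus, almost surely,
$$\sup_{t\le T-1}\bigl(|X^N_t-X_{t+h}|+|L^N_t-L_{t+h}|\bigr)
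\longrightarrow0.$$
Since $X$, $L$, and $W$ are uniformly continuous on $[0,T]$, the triple
converges uniformly on $[0,T-1]$. Now let $T$ run through the integers.
\end{proof}

\begin{rk}
Much of the work in~\cite{ES} goes into showing that a limit of the $L^N$
has bounded variation, grows only on the boundary, and points in a normal
direction. These questions do not arise here, because the comparison is
with $L$ itself. On the other hand, we have used the global function $\phi$
and the regularity of the coefficients, and we make no claim about the more
general settings of~\cite{A,S1,S2}.
\end{rk}

\section{Observations and Applications}

Theorem~\ref{main} supplies what is needed for the geometric applications
in~\cite{ES}: a closed set of paths which almost surely contains every
$X^N$ almost surely contains $X$.

A better choice of $\epsilon$ also gives a rate. Rates for this scheme are
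known from~\cite{AS,S1}, and we include the following one to show how
little extra work it takes.

\begin{thm}
Under the hypotheses of Theorem~\ref{main}, set
$$S_N=\sup_{t\le T}\bigl(|X^N_t-X_t|+|L^N_t-L_t|\bigr).$$
Then $\bE[S_N^p]^{1/p}\le C_p\,(N2^{-N})^{1/4}$ for all $p\ge2$ and
$N\ge1$.
\end{thm}

\begin{proof}
We may assume that $T$ is an integer. Since $\cO$ is bounded, \eqref{SDE}
and \eqref{ODE} give
$$S_N\le C\Bigl(1+|W^N|_T
+\sup_{t\le T}\Bigl|\int_0^t\sigma(X)\,dW\Bigr|\Bigr),$$
and so $\bE[S_N^{2p}]\le C_ph^{-p}$. In particular, it is enough to treat
large $N$. Take $\epsilon=\kappa\sqrt{Nh}$ with $\kappa\ge1$. The Gaussian
tail bound for the maximum of each coordinate of $B$ on each dyadic
interval gives
$$\bP(\tau<T)\le2rT\,2^Ne^{-\kappa^2N/(2r)}.$$
Fix $\kappa$, depending on $p$ and $r$, so that this is at most $Ch^{2p}$.
By Schwarz's inequality,
$\bE[S_N^p;\,\tau<T]\le C_ph^{p/2}\le C_p\epsilon^{p/2}$.

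On $\{\tau=T\}$ we have $|\dot W^N|\le\epsilon/h$ almost everywhere on
$[0,T]$. Given $t\le T$, put $s=(t-h)^+$ and
$f_u=e^{-\gamma\phi(X^N_u)}|X^N_u-X^N_s|^2$, where again
$\gamma=2C_0/\alpha$. By \eqref{refl}, the $dL^N$ terms in $df$ have a
non-positive sum, so that $df\le C(\epsilon/h)\,du$ on $[s,t]$. Hence
$|X^N_t-Y_t|\le C\sqrt\epsilon$, and then \eqref{ODE} gives
$|L^N_t-K_t|\le C\sqrt\epsilon$. For large $N$ we have
$\epsilon\le\epsilon_0$, and Lemma~\ref{compare} now shows that
$\bE[S_N^p;\,\tau=T]\le C_p\epsilon^{p/2}$ as well.
\end{proof}

\end{document}
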